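\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}}

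\title{Oka total spaces of holomorphic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a holomorphic map with a section and connected general
fibres has Oka total space if and only if its base is Oka, provided that
the fibres generically satisfy the local approximation property in
families. This extends the theorem of An, Du, Guo, Wang, and Xie on
families of Lie groups to maps that need not be smooth or proper and
carry no group structure. For proper fibrations over a Riemann surface
no section is needed: the total space is Oka exactly when the orbifold
base is not hyperbolic. Torus fibrations over rationally connected
manifolds are Oka if they have local sections in codimension one.
Consequently, compact hyperk\"ahler manifolds with a Lagrangian fibration
over projective space, and all fibred projective Calabi--Yau threefolds,
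are Oka. Neither the section nor the uniformity of the fibres can be
omitted in general. We construct a torsor under a family of connected Lie
groups over \(\PP^1\) that is not Oka, and a proper holomorphic submersion
onto \(\C^4\), with a section and with every fibre Oka, whose total space
is not Oka.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

The total space of a holomorphic fibre bundle with Oka fibre is Oka
exactly when the base is. Most fibrations in geometry are not bundles:
their fibres vary and degenerate. An, Du, Guo, Wang, and Xie proved that
the equivalence persists for holomorphic families of connected complex
Lie groups \cite[Theorem 1.1]{U}, and for proper torus fibrations with a
section over a Riemann surface \cite[Theorem 7.1]{U}. In this paper we
remove the group structure from these results, and we show that the two
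hypotheses which remain cannot be discarded.

Recall that a complex manifold \(Y\) is \emph{Oka} if holomorphic maps to
\(Y\), defined near a compact convex set in some \(\C^m\), are uniform
limits on that set of entire maps; see \cite{F17}. We use the relative
form of the local approximation property (LAP) introduced in \cite{DW}.
Write \(\Delta_R=\{t\in\C:|t|<R\}\). For a holomorphic map \(f:X\to B\),
let \(X^{\sm}\) be the open set on which \(f\) is a submersion.

\begin{definition}\label{def:lap}
Put \(r=\dim X-\dim B\). The map \(f\) satisfies \emph{relative LAP} at
\(x\in X^{\sm}\) if there are a neighbourhood \(V\) of \(x\), radii
\(R_\nu\to\infty\), and holomorphic maps
\(h_{j,\nu}:V\times\Delta_{R_\nu}\to X^{\sm}\), \(1\le j\le r\), such that
\[
h_{j,\nu}(y,0)=y,\qquad f(h_{j,\nu}(y,t))=f(y),
\]
the \(h_{j,\nu}\) converge locally uniformly on some
\(V\times\Delta_\delta\) to maps \(h_j\), and the vectors
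\(\partial_th_j(x,0)\) form a basis of \(\ker df_x\). We say that relative
LAP holds \emph{generically} if it holds outside a proper closed analytic
subset of \(X\).
\end{definition}

When \(B\) is a point this is LAP. By \cite[Theorems 1.3 and 1.4]{DW}, a
manifold \(Y\) is Oka if and only if it satisfies LAP at every point, and
if and only if it is \emph{strongly dominable}, meaning that every point
is the image of \(0\) under an entire map \(\C^{\dim Y}\to Y\) with
invertible differential at \(0\). Moreover, a connected manifold with a
nonempty Zariski-open Oka subset is Oka \cite[Theorem 1.9]{DW}. Relative
LAP thus asks the fibres to be Oka with a local uniformity in the base.

\subsection*{The fibration theorem}
Call a subset of a complex manifold \emph{thin} if it is contained in a
countable union of locally closed complex submanifolds of positive
codimension.

\begin{theorem}\label{thm:main}
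Let \(f:X\to B\) be a holomorphic map of connected complex manifolds
that satisfies relative LAP generically, and whose fibres outside a thin
subset of \(B\) are connected or empty. Put \(n=\dim B\). The following
are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X\) is Oka.
\item For every \(b\in f(X)\) outside a thin set, there is a holomorphic
map \(\gamma:\C^n\to X\) with \(f(\gamma(0))=b\) and \(d(f\circ\gamma)_0\)
invertible.
\end{enumerate}
In particular, if \(f\) has a holomorphic section, then
\[
X\text{ is Oka}\quad\Longleftrightarrow\quad B\text{ is Oka}.
\]
\end{theorem}

A family of Lie groups satisfies relative LAP everywhere, through the
maps \((y,t)\mapsto y\operatorname{Exp}(te_j)\) given by a local frame of
its Lie algebra bundle. A smooth proper family of tori satisfies it
through the flows of its translation fields. Hence
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{U}, and it gives the
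Oka equivalence of \cite[Theorem 7.1]{U} over bases of every dimension.
It also applies to projective K3 fibrations
(Section~\ref{sec:calabi-yau}). Nothing is required of the special
fibres, and \(f\) need not have the Oka principle for sections
(Example~\ref{ex:fb}). A meromorphic section would not suffice, because
Wu--Zhou have found blowups of abelian varieties that are not Oka
\cite[Theorem 1.1]{WZ}.

\subsection*{Fibrations without a section}
For a proper surjection \(f:X\to B\) onto a Riemann surface, let \(m(b)\)
be the smallest multiplicity of a component of the divisor \(f^*(b)\).
These numbers define Campana's orbifold base \cite{Campana}.

\begin{theorem}\label{thm:curve}
Let \(f:X\to B\) be a proper surjective holomorphic map with connected
fibres from a connected complex manifold to a Riemann surface, satisfying
relative LAP generically. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
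\item \(X\) is Oka.
\item Some entire curve \(\C\to X\) is not contained in a fibre.
\item \(B\) is a compact Riemann surface of genus \(g\) with \(k\ge0\)
points removed, and
\begin{equation}\label{eq:orbifold}
2g-2+k+\sum_{b\in B}\Bigl(1-\frac1{m(b)}\Bigr)\le0.
\end{equation}
\end{enumerate}
\end{theorem}

This decides the Oka property for every proper torus fibration over a
curve, algebraic or not. For projective elliptic surfaces, Buzzard--Lu
obtained the corresponding criterion for dominability by \(\C^2\)
\cite{BL}. Du--Guo--Kusakabe--Xie treated particular torus fibrations with
multiple fibres by root base changes \cite{DGKX}, and Du--Guo--Xie lifted
open Riemann surfaces through smooth projective families of rationally
connected manifolds \cite{DGX}.

\begin{theorem}\label{thm:rc}
Let \(B\) be a smooth quasiprojective variety containing a very free
rational curve, for instance a rationally connected projective manifold.
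Let \(f:X\to B\) be a proper holomorphic map from a connected complex
manifold. Suppose that, outside a proper algebraic subset of \(B\), the
map \(f\) is a submersion whose fibres are complex tori, and that \(f\)
has local holomorphic sections outside an algebraic subset of codimension
at least two. Then \(X\) is Oka.
\end{theorem}

\begin{corollary}\label{cor:cy}
The following manifolds are Oka:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every compact hyperk\"ahler manifold with a Lagrangian fibration
over \(\PP^n\);
\item every smooth projective threefold with torsion canonical bundle
that admits a surjective morphism onto a curve or a surface.
\end{enumerate}
\end{corollary}

The Oka property of K3 surfaces is due to OpenAI \cite{OAI}. For
Lagrangian fibrations, Kamenova--Lu proved dominability at some point
\cite[Theorem 4.12]{KL}. The threefolds in \cite[Section 7]{U} have torus
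fibrations with sections, or are quotients of such.

\subsection*{Sharpness}
One would like to say simply that connected Oka fibres over an Oka base
give an Oka total space. This is false for homogeneous fibres without a
section, and it is false for smooth proper families with a section.

\begin{theorem}\label{thm:torsor}
There are a holomorphic family \(G\to\PP^1\) of connected commutative
two-dimensional complex Lie groups and a locally trivial \(G\)-torsor
\(X\to\PP^1\) such that every entire curve in \(X\) lies in a fibre. Thus
\(G\) is Oka and \(X\) is not.
\end{theorem}

\begin{theorem}\label{thm:proper}
There is a proper holomorphic submersion \(f:X\to\C^4\) with a holomorphic
section such that every fibre is an Oka surface, namely a complex torus
blown up at one point, but \(X\) is not Oka.
\end{theorem}

In particular, a proper submersion with Oka fibres need not be an Oka
map, although a smooth proper family of tori always is one \cite{Lar}.
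The families of \cite{WZ} show that the Oka property is not open under
deformation; in Theorem~\ref{thm:proper} every fibre has it. Our family
is transcendental, and we do not know whether a projective example exists.

Section~\ref{sec:approximation} sets up the approximation lemmas, and
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:nosection} and~\ref{sec:calabi-yau} treat fibrations
without a section and their applications. The two counterexamples are
constructed in Section~\ref{sec:counterexamples}.

\section{Approximation along the fibres}\label{sec:approximation}

The techniques of this section, namely centre gluing, scalar
substitution, and the filling of sectors, come from \cite{OAI,DW}, where
the base is a point. We prove the relative versions that we need.

Let \(\pi:Z\to T\) be a holomorphic submersion of fibre dimension \(r\);
the manifold \(T\) may be a point. The letter \(P\) denotes a closed
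polydisc of any dimension, possibly a point. Let \(K\subset L\subset\C\)
be compact, let \(\beta\) be a holomorphic map to \(T\) defined near
\(P\times L\), and let \(g\) be a holomorphic lift of \(\beta\) defined
near \(P\times K\). We call \(g\) \emph{\(L\)-approximable} if there are
holomorphic lifts of \(\beta\), all defined on one neighbourhood of
\(P\times L\), that converge to \(g\) uniformly on a neighbourhood of
\(P\times K\).

We call \((K,L)\) a \emph{pair} if, in some conformal coordinate near
\(L\), the set \(L\) is convex, \(K\) and \(\C\setminus K\) are connected,
and \(K\cap\partial L\ne\varnothing\). We always work in that coordinate.

Every holomorphic map \(g\) to \(Z\) defined near \(P\times K\) has a
\emph{chart spray}. This is a holomorphic map \(F(s,v)\), defined near
\(P\times K\times\overline\Delta{}_\rho^{\,r}\), such that \(F(s,0)=g(s)\)
and \(F(s,\cdot)\) is an open embedding into the fibre of \(\pi\) through
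\(g(s)\). Indeed, \(g^*\ker d\pi\) is trivial by the Oka--Grauert
principle. A frame extends to vertical vector fields on a Stein
neighbourhood of the graph, and one composes their flows, as in
\cite[Lemma 2.3]{DW}.

\begin{lemma}\label{lem:gluing}
Let \(\Omega_0,\Omega_1\subset\C\) be bounded open sets such that
\(\Omega_0\setminus\Omega_1\) and \(\Omega_1\setminus\Omega_0\) have
disjoint closures, and put \(\Omega_{01}=\Omega_0\cap\Omega_1\). Let
\(P^+\) be an open polydisc, \(F\) a chart spray near
\(\overline{P^+\times\Omega_0}\times\overline\Delta{}_\rho^{\,r}\), and
\(F_\nu:P^+\times\Omega_1\times\Delta_\rho^r\to Z\) holomorphic maps.
Suppose that all these maps lift one map
\(P^+\times(\Omega_0\cup\Omega_1)\to T\), and that \(F_\nu\to F\)
uniformly over \(P^+\times\Omega_{01}\times\Delta_\rho^r\). For large
\(\nu\) there are holomorphic maps \(a_\nu\) on \(P^+\times\Omega_0\) and
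\(b_\nu\) on \(P^+\times\Omega_1\), tending uniformly to zero, with
\(F(s,a_\nu(s))=F_\nu(s,b_\nu(s))\) on \(P^+\times\Omega_{01}\).
\end{lemma}

\begin{proof}
For \(v\in\Delta_{\rho/2}^r\), write \(F_\nu(s,v)=F(s,v+c_\nu(s,v))\) on
the overlap. Then \(c_\nu\to0\) uniformly, and
\(\partial_vc_\nu\to0\) uniformly for \(v\in\Delta_{\rho/4}^r\). A cutoff
and the Cauchy--Green operator give bounded linear operators
\(R_i:H^\infty(P^+\times\Omega_{01})\to H^\infty(P^+\times\Omega_i)\) with
\(R_0u-R_1u=u\). For large \(\nu\), the map
\(u\mapsto c_\nu(\cdot,R_1u)\) is a contraction of a small ball. Its fixed
point \(u_\nu\) tends to zero. Take \(a_\nu=R_0u_\nu\) and
\(b_\nu=R_1u_\nu\).
\end{proof}

\begin{lemma}\label{lem:substitution}
Let \(h_\nu:V\times\Delta_{R_\nu}\to Z\), with \(V\subset Z\) open and
\(R_\nu\to\infty\), be holomorphic maps satisfying \(h_\nu(y,0)=y\) and
\(\pi(h_\nu(y,t))=\pi(y)\), and converging locally uniformly to \(h\) on
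\(V\times\Delta_\delta\). Let \((K,L)\) be a pair. If \(g\) is
\(L\)-approximable with values in \(V\), and \(\varphi\) is holomorphic
near \(P\times K\) with \(|\varphi|<\delta\), then \(h(g,\varphi)\) is
\(L\)-approximable.
\end{lemma}

\begin{proof}
Let \(g_\mu\to g\) be the approximating lifts, and write
\(K_\varepsilon,L_\eta\) for open metric neighbourhoods. Choose an open
polydisc \(P^+\supset P\) and \(0<\eta<\varepsilon\) such that the
\(g_\mu\) are holomorphic near \(\overline{P^+\times L_\eta}\) and
converge uniformly near \(\overline{P^+\times K_{2\varepsilon}}\), where
\(g\in V\) and \(|\varphi|<\delta\). Put
\[
\Omega_0=L_\eta\setminus\overline{K_\varepsilon},\qquad
\Omega_1=L_\eta\cap K_{2\varepsilon}.
\]
An outward normal ray to \(L\) at a point of \(K\cap\partial L\) misses
\(\overline\Omega_{01}\), since the distances to \(K\) and \(L\) agree
along it. Thus \(K\) is disjoint from the polynomial hull \(H\) of
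\(\overline\Omega_{01}\). Choose a polynomially convex compact
neighbourhood \(K'\subset K_\eta\) of \(K\) disjoint from \(H\). The
Oka--Weil theorem gives polynomials \(\psi_k\) converging to \(\varphi\)
on \(\overline{P^+}\times K'\) and to zero on \(\overline{P^+}\times H\).
Choose \(\nu(k)\to\infty\) with \(R_{\nu(k)}>|\psi_k|\) on
\(\overline{P^+\times\Omega_1}\).

Fix a large \(\mu\) and a chart spray \(F\) of \(g_\mu\), so small that it
maps \(\overline{P^+\times\Omega_1}\times\overline\Delta{}_\rho^{\,r}\)
into \(V\). The maps
\[
F_k(s,v)=h_{\nu(k)}\bigl(F(s,v),\psi_k(s)\bigr)
\]
converge to \(F\) on the overlap. Lemma~\ref{lem:gluing} gives lifts on
\(P^+\times L_\eta\) that converge to \(h(g_\mu,\varphi)\) on
\(P^+\times K'\). These sets do not depend on \(\mu\), so a diagonal
sequence finishes the proof.
\end{proof}

The next lemma will be used with \(\pi=f\), and also with \(\pi\) the
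constant map.

\begin{lemma}\label{lem:transport}
Suppose that \(\pi\) factors through a holomorphic map \(f:Z\to B\) that
satisfies relative LAP at \(x\). Then \(x\) has a neighbourhood \(W\) with
the following property. If \((K,L)\) is a pair, \(g\) and \(g'\) are
holomorphic near \(P\times K\) with values in \(W\), and
\(f\circ g=f\circ g'\), then \(g'\) is \(L\)-approximable whenever \(g\)
is.
\end{lemma}

\begin{proof}
Let \(h_1,\ldots,h_l\) be the limit families of
Definition~\ref{def:lap} for \(f\). Put \(H_0(y,w)=y\) and
\(H_j(y,w)=h_j(H_{j-1}(y,w),w_j)\). The map \((y,w)\mapsto(y,H_l(y,w))\)
takes a neighbourhood of \((x,0)\) biholomorphically onto a neighbourhood
of \((x,x)\) in \(V\times_BV\). For small \(W\) we therefore have
\(g'=H_l(g,\varphi)\) with \(\varphi\) holomorphic,
\(|\varphi_j|<\delta\), and every \(H_j(g,\varphi)\) valued in \(V\). Apply
Lemma~\ref{lem:substitution} \(l\) times.
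\end{proof}

Call an open set \(W\subset Z\) \emph{extending} if the following holds
for every pair \((K,L)\) and every \(P\): whenever \(\beta\) has values in
\(\pi(W)\), each lift of \(\beta\) near \(P\times K\) with values in \(W\)
is \(L\)-approximable.

\begin{lemma}\label{lem:filling}
Let \(D\subset D'\subset\C\) be closed Jordan discs such that
\(D'\setminus\operatorname{int}D=\{a\le|\zeta|\le a'\}\) for a conformal
coordinate \(\zeta\) near this annulus. Cut the annulus along at least two
radial arcs into closed sectors \(E_i\), and let \(Q\) be the union of
\(D\) and the arcs. Let \(\beta\) be holomorphic near \(P\times D'\), and
let \(g\) be a holomorphic lift near \(P\times Q\). Suppose that there are
extending sets \(W_i\) with
\[
g\bigl(P\times(Q\cap E_i)\bigr)\subset W_i,\qquad
\beta(P\times E_i)\subset\pi(W_i).
\]
Then \(g\) is \(D'\)-approximable.
\end{lemma}

\begin{proof}
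In the coordinate \(\log\zeta\), the set \(E_i\) is a rectangle and
\(Q\cap E_i\) consists of three of its sides, so they form a pair. Take a
chart spray \(F\) of \(g\) that maps
\(P\times(Q\cap E_i)\times\overline\Delta{}_\rho^{\,r}\) into \(W_i\) for
each \(i\). Regard \(P\times\overline\Delta{}_\rho^{\,r}\) as the parameter
polydisc. We obtain lifts \(F_{i,\nu}\) on a fixed neighbourhood of
\(P\times E_i\times\overline\Delta{}_\rho^{\,r}\) that converge to \(F\)
near \(P\times(Q\cap E_i)\times\overline\Delta{}_\rho^{\,r}\).

Let \(D''=D\cup\{|\zeta|<a'+\varepsilon\}\), and obtain \(Q''\) from \(Q\)
by prolonging the arcs to \(\partial D''\). Put
\[
\Omega_0=\{t\in D'':\dist(t,Q'')<2\varepsilon\},\qquad
\Omega_1=\{t\in D'':\dist(t,Q'')>\varepsilon\}.
\]
The set \(\Omega_1\) is a disjoint union of open pieces, one in each
prolonged sector. For small \(\varepsilon\), the spray \(F\) is defined
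over \(\overline\Omega_0\), the maps \(F_{i,\nu}\) are defined over the
\(i\)th piece, and they converge to \(F\) over its intersection with
\(\Omega_0\). Lemma~\ref{lem:gluing} applies.
\end{proof}

\begin{proposition}\label{prop:removable}
If \(\pi\) satisfies relative LAP at \(x\), then \(x\) has an extending
neighbourhood. Conversely, suppose that all points of the fibre through
\(x\), outside a thin subset of that fibre, have extending neighbourhoods.
Then \(\pi\) satisfies relative LAP at \(x\).
\end{proposition}

\begin{proof}
For the first assertion, take \(W\) from Lemma~\ref{lem:transport} with
\(f=\pi\), and shrink it so that there is a section \(s:\pi(W)\to W\). The
lift \(s\circ\beta\) is defined near \(P\times L\). Hence every other lift
with values in \(W\) is \(L\)-approximable.

For the converse we may assume \(r\ge1\). Choose coordinates \(y=(u,w)\)
centred at \(x\) with \(\pi(y)=u\). A thin set has real codimension at
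least two, so almost every small circle \(\{(0,te):|t|=1\}\), \(e\in\C^r\),
misses it. Choose \(r\) linearly independent vectors \(e\) with this
property, and fix one of them. Put \(g(y,t)=y+(0,te)\). There are a
subdivision of the unit circle into closed arcs \(\alpha_i\), extending
sets \(W_i\), and a closed polydisc \(P\) about \(x\) such that \(g\) is
defined near \(P\times\overline\Delta_1\) and
\(g(P\times\alpha_i)\subset W_i\).

Given \(R>1\), let \(Q\) be the union of \(\overline\Delta_1\) and the
radial segments joining the endpoints of the arcs to \(\partial\Delta_R\).
By Mergelyan's theorem, there is a polynomial \(\psi\) arbitrarily close
on \(Q\) to the radial retraction onto \(\overline\Delta_1\). The map
\(g(y,\psi(t))\) satisfies the hypotheses of Lemma~\ref{lem:filling} with
\(\beta(y,t)=\pi(y)\). We obtain lifts \(H_R\) near
\(P\times\overline\Delta_R\) that converge to \(g\) on
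\(P\times\overline\Delta_1\) as \(R\to\infty\). The fibre-preserving maps
\(H_R(\cdot,0)\) tend to the identity. For large \(R\) they have inverses
\(\kappa_R\) on a fixed neighbourhood of \(x\), and \(\kappa_R\) also tends
to the identity. The families \(H_R(\kappa_R(y),t)\) satisfy
Definition~\ref{def:lap}, with limit velocity \((0,e)\).
\end{proof}

\section{The fibration theorem}\label{sec:main}

We approximate in the total space without preserving the map to the base.
An entire map transverse to one fibre supplies an extending neighbourhood
at one point, and Lemma~\ref{lem:transport} carries it along that fibre.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The critical values of a holomorphic map form a thin set, by
stratification according to rank. If \(X\) is Oka and \(b\in f(X)\) is a
regular value, take an entire map dominating \(X\) at a point of
\(X_b=f^{-1}(b)\), and restrict it to a suitable \(n\)-plane. This proves
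(i)\(\Rightarrow\)(ii).

Assume (ii), and let \(A\subset X\) be a proper closed analytic subset
outside which relative LAP holds. Choose a thin set \(\Theta\subset B\)
containing the two exceptional sets in the statement, the critical values
of \(f\), and the critical values of the restrictions of \(f\) to the
strata of \(A\). Fix \(b\in f(X)\setminus\Theta\). The fibre \(X_b\) is a
connected submanifold of \(X^{\sm}\), and \(A\cap X_b\) is thin in \(X_b\).
Proposition~\ref{prop:removable}, applied to \(f|_{X^{\sm}}\), shows that
\(f\) satisfies relative LAP at every point of \(X_b\).

From now on, \(\pi\) is the map from \(X\) to a point. Let \(G\subset X\)
be the open set of points that have an extending neighbourhood for this
map.

\step{One point of the fibre}
Let \(\gamma\) be given by (ii), let \(\lambda\) be the local inverse of
\(f\circ\gamma\) with \(\lambda(b)=0\), and take the neighbourhood \(W\) of
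\(\gamma(0)\) from Lemma~\ref{lem:transport}. Let \(g\) be holomorphic near
\(P\times K\), with values in a sufficiently small neighbourhood of
\(\gamma(0)\). Then \(g_0=\gamma\circ\lambda\circ f\circ g\) has values in
\(W\), and \(f\circ g_0=f\circ g\). The \(\C^n\)-valued map
\(\lambda\circ f\circ g\) is a uniform limit of polynomial maps near
\(P\times K\). Since \(\gamma\) is entire, \(g_0\) is \(L\)-approximable.
By Lemma~\ref{lem:transport}, so is \(g\). Thus \(\gamma(0)\in G\).

\step{Propagation along the fibre}
Let \(x\in X_b\) lie in the closure of \(G\cap X_b\), and take its
neighbourhood \(W\) from Lemma~\ref{lem:transport}. Choose
\(y\in W\cap G\cap X_b\), an extending neighbourhood \(W'\subset W\) of
\(y\), and a section \(s:U\to W'\) of \(f\) near \(b\). If \(g\) has values
in \(W\cap f^{-1}(U)\), then \(s\circ f\circ g\) is \(L\)-approximable, and
hence so is \(g\). Therefore \(x\in G\). The set \(G\cap X_b\) is nonempty,
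open, and closed in \(X_b\), so \(X_b\subset G\).

\step{The remaining points}
We have shown that \(X\setminus G\subset f^{-1}(\Theta)\). This set is
thin, because \(X\setminus X^{\sm}\) is a proper analytic subset.
Proposition~\ref{prop:removable} gives LAP at every point of \(X\), so
\(X\) is Oka.

Finally, let \(\sigma\) be a section. If \(B\) is Oka, composing its
dominating entire maps with \(\sigma\) gives (ii). If \(X\) is Oka, so is
its holomorphic retract \(B\).
\end{proof}

\begin{example}\label{ex:fb}
Let \(\Omega\subsetneq\C^2\) be a Runge domain biholomorphic to \(\C^2\),
and put
\[
X=(\Delta_1\times\C^2)\cup(\C\times\Omega)\longrightarrow\C.
\]
Relative LAP holds everywhere and there are constant sections, so \(X\) is
Oka. All fibres are biholomorphic to \(\C^2\). Nevertheless, no global
holomorphic section passes through a point \((0,w)\) with
\(w\notin\Omega\): its value at \(0\) would lie in the polynomial hull of a
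compact subset of \(\Omega\).
\end{example}

\section{Fibrations without a section}\label{sec:nosection}

\subsection{Fibrations over Riemann surfaces}
We use Mergelyan's theorem for sections of a holomorphic submersion over
\(\C\) \cite[Theorem 3.8.1]{F17}, in the following form. Let \(Q\) have
connected complement and consist of finitely many disjoint smoothly
bounded closed discs, with disjoint smooth arcs attached transversely.
Then a section that is holomorphic near the discs and smooth along the
arcs is a uniform limit on \(Q\) of sections holomorphic near \(Q\).

\begin{proposition}\label{prop:section}
Let \(\pi:Z\to\C\) be a surjective holomorphic submersion and
\(S\subset\C\) a closed discrete set. Suppose that, over
\(\C\setminus S\), the map \(\pi\) is proper, has connected fibres, and
satisfies relative LAP everywhere. Then \(\pi\) has a holomorphic section.
\end{proposition}

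\begin{proof}
There is a section near a small closed disc about zero. It suffices to
approximate a section given near \(\overline\Delta_R\) by sections defined
near \(\overline\Delta_{R+1}\); summable errors in a complete metric then
give a global section.

Choose local sections near small disjoint closed discs about the points
of \(S\) in \(\Delta_{R+2}\setminus\overline\Delta_R\). Join each disc to
\(\overline\Delta_R\) by an arc missing \(S\), so that the union
\(Q\subset\Delta_{R+2}\) is as above. Over the arcs, \(\pi\) is a smooth
bundle with connected fibre. Hence the sections can be joined, and
Mergelyan's theorem gives a holomorphic section near \(Q\).

Let \(\zeta\) map \(\Delta_{R+2}\setminus Q\) conformally onto an annulus
\(\{1<|\zeta|<\rho\}\), with \(|\zeta|\to1\) at \(Q\). This annulus misses
\(S\). Put \(D_s=Q\cup\{|\zeta|\le s\}\), and choose \(1<a<a'<\rho\) such
that our section is defined near \(D_a\) and
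\(D_{a'}\supset\overline\Delta_{R+1}\). Lift \(\partial/\partial|\zeta|\)
to a smooth vector field on \(Z\) over the annulus. By properness and
Proposition~\ref{prop:removable}, there is \(\delta>0\) such that every
trajectory of duration \(\delta\) starting over
\(\{a\le|\zeta|\le a'\}\) lies in one extending set.

Let \(g\) be any holomorphic section near \(D_s\), where \(a\le s\le a'\).
The flow extends \(g|_{D_s}\) to a continuous section over
\(D_{s+\delta}\). For a fine subdivision by radial arcs, this section maps
each closed sector \(E_i\) into an extending set \(W_i\); in particular,
\(E_i\subset\pi(W_i)\). Smooth it along the arcs, apply Mergelyan's theorem
on their union with \(D_s\), and then apply Lemma~\ref{lem:filling} with
\(P\) a point. Thus \(g\) is approximable on \(D_s\) by sections near
\(D_{s+\delta}\). As \(\delta\) is independent of \(g\) and \(s\), finitely
many steps reach \(D_{a'}\).
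\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Strong dominability gives (i)\(\Rightarrow\)(ii). Let \(\gamma\) be as in
(ii) and put \(\varphi=f\circ\gamma\). The surface \(B\) is \(\PP^1\),
\(\C\), \(\C^*\), or an elliptic curve, and \(\varphi\) omits at most two
values. Its critical values are countable. Translates of \(\gamma\)
therefore satisfy condition (ii) of Theorem~\ref{thm:main}, which proves
(ii)\(\Rightarrow\)(i). Every \(b\)-point of \(\varphi\) has multiplicity
at least \(m(b)\), so Nevanlinna's second main theorem gives
\eqref{eq:orbifold}. Thus (ii)\(\Rightarrow\)(iii).

Assume (iii). There is a nonconstant holomorphic map \(\varphi:\C\to B\)
whose local degree at each \(t\) is a multiple of \(m(\varphi(t))\). For a
sphere with one or two multiple points, take an exponential omitting them.
In every other case, use the universal orbifold covering, whose source is
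\(\C\) or \(\PP^1\).

Let \(\Sigma\subset B\) consist of the critical values of \(f\) and the
points whose fibre lies in the analytic exceptional set for relative LAP.
By properness, \(\Sigma\) is closed and discrete. By
Proposition~\ref{prop:removable}, relative LAP holds everywhere over
\(B\setminus\Sigma\). Put \(S=\varphi^{-1}(\Sigma)\) and
\(Z^\circ=X\times_B(\C\setminus S)\). Relative LAP passes to this base
change.

Let \(t_0\in S\) and \(m=m(\varphi(t_0))\). Near a general point of a
component of multiplicity \(m\), there are coordinates with
\(f(x_1,x')=x_1^m\). On a small disc \(D\) about \(t_0\), write
\(\varphi=\chi^m\). Attach to \(Z^\circ\) the product of \(D\) with a small
polydisc, through the open embedding
\[
(t,x')\longmapsto\bigl((\chi(t),x'),t\bigr),\qquad t\ne t_0.
\]
Doing this for every \(t_0\) gives a surjective submersion \(Z\to\C\) and a
holomorphic map \(Z\to X\) covering \(\varphi\). The space \(Z\) is
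Hausdorff, since each fibre lies in one of the open pieces. A section from
Proposition~\ref{prop:section} gives the entire curve in (ii).
\end{proof}

\subsection{Rationally connected bases}
We use the Oka principle of Forstneri\v c--Prezelj
\cite[Theorem 1.4]{FP}. Let \(Z\to M\) be a holomorphic submersion onto a
Stein manifold, and \(M_0\subset M\) a closed subvariety. Suppose that
every point of \(M\setminus M_0\) has a neighbourhood over which there is
a fibre-dominating spray. Then, for each continuous section that is
holomorphic near \(M_0\), there is a holomorphic section agreeing with it
on \(M_0\).

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Let \(D\subset B\) be the first exceptional set. Enlarge the second one,
\(D_0\), so that \(D\setminus D_0\) is a smooth hypersurface or empty. Let
\(H\) be a component of the smooth variety of very free morphisms
\(u:\PP^1\to B\). Since \(H^1(\PP^1,u^*TB(-2))=0\), both the evaluation
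\(\PP^1\times H\to B\) and the map \(u\mapsto u'(0)\in TB\) are smooth
\cite[Section II.3]{Kollar}. By a dimension count and generic smoothness,
the curves that avoid \(D_0\), meet \(D\) transversely, and satisfy
\(u(0),u(\infty)\notin D\) contain a dense Zariski-open set
\(H^\circ\subset H\). Their velocities \(u'(0)\) span \(T_bB\) for every
\(b\) in a nonempty Zariski-open set \(B'\subset B\setminus D\).

Fix \(x\in f^{-1}(B')\) and \(u\in H^\circ\) with \(u(0)=f(x)\). On a small
ball \(V\) about \(x\), choose a holomorphic family \(u_y\in H^\circ\) with
\(u_x=u\) and \(u_y(0)=f(y)\). Put \(\beta(y,t)=u_y(t)\) on
\(M=V\times\C\), and let \(Z\to M\) be the pullback of \(X^{\sm}\). Set
\[
M_0=\beta^{-1}(D)\cup(V\times\{0\}).
\]
After shrinking \(V\), there are disjoint closed discs \(E_i\subset\C\),
centred at zero and at the points of \(u^{-1}(D)\), such that
\(M_0\subset\bigcup_iV\times\operatorname{int}E_i\) and \(Z\) has a
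holomorphic section near each \(V\times E_i\). We choose the section on
the disc about zero to have the value \(y\) at \((y,0)\).

Over \(V\times(\C\setminus\bigcup_i\operatorname{int}E_i)\), the map
\(Z\to M\) is a smooth bundle with connected fibre. The planar factor
deformation retracts onto the boundary circles together with finitely
many joining arcs, and \(V\) is contractible. Hence the given sections
extend to a continuous section over \(M\). Outside \(M_0\), translations of
the tori give local fibre-dominating sprays. The Oka principle yields
\[
h:V\times\C\longrightarrow X,\qquad h(y,0)=y,\qquad
df\bigl(\partial_th(x,0)\bigr)=u'(0).
\]
As \(u\) varies, these families and the translation flows have velocities
spanning \(T_xX\). Thus LAP holds on \(f^{-1}(B')\).
Proposition~\ref{prop:removable} gives LAP everywhere.
\end{proof}

\section{Hyperk\"ahler manifolds and Calabi--Yau threefolds}
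\label{sec:calabi-yau}

Compact curves of genus one provide the uniformity required in
Definition~\ref{def:lap}.

\begin{lemma}\label{lem:genus-one}
Let \(f:X\to B\) be a surjective morphism of projective manifolds with
connected fibres, where \(B\) may be a point. Suppose that each general
fibre contains a nonempty open set on which its tangent spaces are spanned
by velocities of morphisms from smooth genus-one curves to that fibre.
Then \(f\) satisfies relative LAP generically. This applies if the general
fibre is a K3 surface.
\end{lemma}

\begin{proof}
By the theory of Hilbert schemes, all such morphisms occur in countably
many families \(e_k:\mathcal C_k\to X\). Here \(\mathcal C_k\to M_k\) is a
smooth proper family of genus-one curves over a smooth variety, and
\(f\circ e_k\) is constant on each curve. The critical values of all the
\(e_k\) meet a very general fibre in a thin set. Choose a point of the given
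open set outside them. Over this point there are \(c_j\in\mathcal C_{k_j}\),
\(1\le j\le r\), at which the \(e_{k_j}\) are submersive and the velocities
of the curves form a basis of \(\ker df\).

For these indices, the points of the smooth fibres that admit such \(c_j\)
form a Zariski-open set. Indeed, they are the image of a Zariski-open
subset of a fibre product under a smooth morphism. At such a point, take a
local section \(s_j\) of \(e_{k_j}\) through \(c_j\), and the complete flow
\(\Phi_j\) of a nowhere-vanishing translation field on the nearby curves.
The families \(h_j(y,t)=e_{k_j}(\Phi_j^t(s_j(y)))\) verify relative LAP.

By Chen--Gounelas \cite{CG}, a projective K3 surface contains integral
curves of geometric genus one with unbounded self-intersection, whose
normalizations move in one-parameter families. Take two such families
with different self-intersections. Near a general point, each defines a
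foliation. The foliations are distinct, since otherwise a curve of one
family would coincide with a curve of the other. They are therefore
transverse on a nonempty open set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cy}]
\textup{(i)} The smooth fibres are complex tori. Outside a subvariety of
codimension two in \(\PP^n\), every fibre has a component of multiplicity
one \cite{KV}; see also \cite{KOS}. There is a local section through a
general point of that component. Apply Theorem~\ref{thm:rc}.

\textup{(ii)} The Oka property is invariant under unramified coverings
\cite[Proposition 5.6.3]{F17}. We may thus assume that \(K_X\) is trivial
and that \(f:X\to S\) has connected fibres, with \(S\) normal and
projective.

If \(S\) is a curve, the general fibre is a K3 or an abelian surface, so
relative LAP holds generically. A projective manifold of Kodaira dimension
zero is special \cite[Theorem 5.1]{Campana}, which gives
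\eqref{eq:orbifold}. Theorem~\ref{thm:curve} applies.

Let \(S\) be a surface. It has klt singularities
\cite[Theorem 0.2]{Ambro}. For a general very ample curve
\(C\subset S_{\mathrm{reg}}\), the surface \(X_C=f^{-1}(C)\) is smooth and
\(K_{X_C}=f^*\mathcal O_C(C)\). It is therefore a relatively minimal
elliptic surface. Kodaira's canonical bundle formula
\cite[Section V.12]{BHPV} shows that it has no multiple fibres and that
\[
-K_S\cdot C=\chi(\mathcal O_{X_C})=e(X_C)/12\ge0.
\]
Every nonmultiple Kodaira fibre has a reduced component. Thus the
Zariski-open set where \(f\) has local sections contains \(C\), and its
complement is finite.

\step{The case \(K_S\cdot C<0\)}
The minimal model program gives a birational morphism \(S\to S'\) onto a
klt Mori fibre space. If \(S'\) maps onto a curve, so does \(X\), and we
are in the first case. Otherwise \(S'\) is a log del Pezzo surface of
Picard number one. Its smooth locus is rationally connected by
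Keel--McKernan \cite{KM}, so it contains a very free rational curve
avoiding any prescribed finite set. Theorem~\ref{thm:rc} makes a nonempty
Zariski-open subset of \(X\) Oka, and hence \(X\) is Oka.

\step{The case \(K_S\cdot C=0\)}
Now \(X_C\to C\) is smooth. Thus \(f\) is smooth over the complement
\(S^\circ\subset S_{\mathrm{reg}}\) of a finite set, and the
\(j\)-invariant is constant. Polarize the fibres by an ample line bundle
on \(X\). They are then all isomorphic to one polarized elliptic curve
\(E\), whose automorphism group is finite. A component of the scheme of
these isomorphisms is a finite \'etale cover \(S_1^\circ\to S^\circ\), over
which the family becomes \(E\times S_1^\circ\). In particular,
\(K_{S_1^\circ}\) is trivial.

The normalization \(S_1\) of \(S\) in this cover is klt with trivial
canonical class. It has Du Val singularities, and its minimal resolution
\(Y\) is an abelian or a K3 surface. In the abelian case, \(S_1^\circ\) is
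a torus with finitely many points removed, which is Oka
\cite[Corollary 2.25]{For}. Then \(f^{-1}(S^\circ)\) and \(X\) are Oka. In
the K3 case, use the dominant rational map \(E\times Y\dashrightarrow X\).
Its restriction to a smooth curve that meets its domain extends to a
morphism. The factor \(E\) and the two families on \(Y\) thus verify the
hypothesis of Lemma~\ref{lem:genus-one} with \(B\) a point.
Proposition~\ref{prop:removable} gives LAP on all of \(X\).
\end{proof}

\section{Counterexamples}\label{sec:counterexamples}

\subsection{A torsor under a family of connected groups}

\begin{proof}[Proof of Theorem~\ref{thm:torsor}]
Let \(U\) be the union of three round discs \(U_i\subset\PP^1\) with
disjoint closures. Choose biholomorphisms \(z_i:U_i\to\Delta_1\), and let
\(c_i\) be their zeros. The disc admits a proper holomorphic map to
\(\C^2\). After a translation, we obtain a nowhere-zero holomorphic map
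\(\lambda:U\to\C^2\) with \(|\lambda|\to\infty\) at \(\partial U\). The set
\[
\Lambda=(\PP^1\times\{0\})\cup\{(b,k\lambda(b)):b\in U,\ k\in\Z\}
\]
is a closed submanifold of \(\PP^1\times\C^2\), \'etale over \(\PP^1\).
Hence \(G=(\PP^1\times\C^2)/\Lambda\) is a Hausdorff holomorphic family of
Lie groups, with fibre \(\C\times\C^*\) over \(U\) and \(\C^2\) elsewhere.
It is Oka by Theorem~\ref{thm:main}. On \(U_i\setminus\{c_i\}\), the
expression
\[
\frac{\log z_i}{2\pi\sqrt{-1}}\,\lambda
\]
is a single-valued section of \(G\). Let \(X\) be obtained by gluing
\(G|_U\) to \(G|_{\PP^1\setminus\{c_1,c_2,c_3\}}\) through translation by
these sections.

Suppose that an entire curve in \(X\) has nonconstant projection
\(\varphi\). By Ahlfors's islands theorem \cite[Chapter 5]{Hayman}, one of
the three sets \(\varphi^{-1}(U_i)\) has a bounded component \(\Omega\).
The map \(z_i\circ\varphi:\Omega\to\Delta_1\) is proper, of some degree
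\(d\ge1\). On \(\Omega^*=\Omega\setminus\varphi^{-1}(c_i)\), use the second
trivialization to view the curve as a map to \(G\). Its local lifts to
\(\C^2\) differ by integer multiples of \(\lambda\circ\varphi\), and define
a monodromy homomorphism \(H_1(\Omega^*,\Z)\to\Z\). Up to one common sign,
the monodromy about a zero of \(z_i\circ\varphi\) is the order of that
zero. Thus the cycle \(\{|z_i\circ\varphi|=\rho\}\) has monodromy \(\pm d\)
for \(\rho\) close to one.

On the other hand, \(\partial\Omega\) is covered by finitely many discs on
which the curve has bounded lifts to \(\C^2\). Since
\(|\lambda\circ\varphi|\to\infty\) at \(\partial\Omega\), these lifts agree
at points of \(\Omega\) close to the boundary. The monodromy of the cycle
is therefore zero, a contradiction.
\end{proof}

\subsection{A Schottky estimate for families of tori}
The obstruction behind Theorem~\ref{thm:proper} is that a map transverse
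to a centre of codimension two does not lift to the blowup. Winkelmann
\cite{Win} and Wu--Zhou \cite{WZ} used this observation on abelian
varieties. Here the transverse intersections are forced by the variation
of the periods. Put
\[
\mathcal P=\{\tau\in M_2(\C):\det\im\tau>0\},\qquad
\mathcal K=\{\tau\in M_2(\C):\im\tau+(\im\tau)^t>0\}.
\]
The set \(\mathcal K\subset\mathcal P\) is an open convex cone, invariant
under real translations. Each \(\tau\in\mathcal P\) determines the torus
\(\C^2/(\Z^2+\tau\Z^2)\).

\begin{lemma}\label{lem:period}
The domain \(\mathcal P\) is connected and Oka.
\end{lemma}

\begin{proof}
The maps \(\tau\mapsto A\tau+H\), with \(A\in\mathrm{GL}_2^+(\R)\) and
\(H\) real, form a connected transitive group. It suffices to check LAP at
\(iI\). Let \(J\) be the rotation through a right angle, and parametrize a
twistor curve by \(\gamma(t)=i\cosh(t)I+\sinh(t)J\). For real \(a,b\),
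\[
\im\gamma(a+ib)=\cosh(a)\bigl(\cos(b)I+\sin(b)J\bigr).
\]
Hence \(\tau-\gamma(a)+\gamma(a+t)\in\mathcal P\) for all \(t\in\C\),
provided that \(\|\tau-\gamma(a)\|<1\) in the operator norm. Moving
\(\gamma(a)\) to \(iI\) gives centred entire families there with
velocities \(i\tanh(a)I+J\). These and their conjugates under
\(\mathrm{GL}_2^+(\R)\) span \(M_2(\C)\).
\end{proof}

For a holomorphic map \((\tau,W)\) to \(\mathcal P\times\C^2\), write
\(W=x+\tau y\) with \(x,y\in\R^2\). We call \(\xi=(x,y)\) its \emph{Betti
map}. A value of \(\xi\) is \emph{attained regularly} if it is taken at
some point where \(d\xi\) is surjective. We have
\begin{equation}\label{eq:betti}
\nabla W:=dW-(d\tau)y=dx+\tau\,dy,\qquad
\bar\partial y=-(\tau-\bar\tau)^{-1}\overline{\nabla W}.
\end{equation}
Call \((\tau,W)\) \emph{admissible} if no point of \(\Z^4\) is attained
regularly. By \eqref{eq:betti}, this means that none of the holomorphic
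maps \(W-m-\tau k\), with \(m,k\in\Z^2\), is a submersion at one of its
zeros. Admissibility therefore passes to locally uniform limits.

\begin{lemma}\label{lem:schottky}
Let \(W(\tau,v)\) be holomorphic near a closed ball in
\(\mathcal P\times\C^2\), with centre \(p\) and radius \(R\le1\). Suppose
that every closed ball of radius \(\mu\) in \(\R^4\) contains a point that
\(\xi\) does not attain regularly. Then \(|d\xi_p|\le C\mu\), where \(C\)
depends only on \(R\) and on a compact subset of \(\mathcal P\) containing
the projection of the ball.
\end{lemma}

\begin{proof}
As in the proof of Bloch's theorem, choose \(z_0\) maximizing
\((R-|z-p|)^9|d\xi_z|\). Put \(M=|d\xi_{z_0}|\) and
\(r=(R-|z_0-p|)/2\); we may assume that \(Mr>0\). It suffices to prove
\(Mr^9\le C\mu\). On the ball of radius \(r\) about \(z_0\) we have
\(|d\xi|\le2^9M\). Subtracting \(x(z_0)+\tau y(z_0)\) from \(W\) translates
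\(\xi\) and gives \(|W|\le CMr\) there. The Cauchy estimates give
\begin{equation}\label{eq:cauchy}
|D^jW|+|D^j\xi|\le CMr^{1-j},\qquad 0\le j\le5,\quad |z-z_0|\le r/2.
\end{equation}

By \eqref{eq:betti}, there are \(k\in\{1,2\}\) and a source coordinate
\(z_l\) such that \(|y_k'(z_0)|\ge cM\), where a prime denotes
\(\partial/\partial\bar z_l\). On the plane of the variables
\((\tau_{1k},\tau_{2k})\), the form \(\nabla W\) has matrix \(L-y_kI\),
where \(L=\partial W/\partial(\tau_{1k},\tau_{2k})\) is holomorphic. Its
determinant \(Q=y_k^2-(\operatorname{tr}L)y_k+\det L\) satisfies
\[
y_k'Q''-y_k''Q'=2(y_k')^3.
\]
With \eqref{eq:cauchy}, this gives \(r^2|Q''|+r|Q'|\ge cM^2r^2\) at
\(z_0\). On the ball \(|\zeta|\le1/4\), the function
\(q(\zeta)=M^{-2}Q(z_0+r\zeta)\) therefore has \(C^2\) norm at least
\(cr^2\), while its \(C^4\) norm is at most \(C\). The interpolation
inequality \(\|q\|_{C^2}^2\le C\|q\|_{C^0}\|q\|_{C^4}\) gives a point
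\(z_1\) with \(|z_1-z_0|\le r/4\) and \(|Q(z_1)|\ge cM^2r^4\).

Restrict \(\xi\) to the \((\tau_{1k},\tau_{2k})\)-plane through \(z_1\),
which has real dimension four. Its differential at \(z_1\) has least
singular value at least \(cMr^4\), and its second derivatives are at most
\(CM/r\). By the inverse function theorem, it is a diffeomorphism on a
ball of radius \(cr^5\), and the image contains a ball of radius
\(cMr^9\). All these values are attained regularly, so \(cMr^9\le\mu\).
\end{proof}

The estimate becomes a rigidity statement as the periods approach real
matrices.

\begin{lemma}\label{lem:rigidity}
If \((\tau,W(\tau,v))\) is admissible on the wedge
\(\{(\tau,v)\in\mathcal K\times\C^2:|\tau|<\rho,\ |v|<\rho\}\), then
\(\partial_vW=0\).
\end{lemma}

\begin{proof}
Fix \(|v_0|<\rho\) and a small closed ball about \((iI,v_0)\). For a small
real matrix \(H\) and small \(\varepsilon>0\), the map
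\((\tau',v)\mapsto W(H+\varepsilon\tau',v)\) is defined near that ball. Its
Betti map is \((x+Hy,\varepsilon y)\), which attains regularly no point of
the lattice
\[
\{(m+Hk,\varepsilon k):m,k\in\Z^2\}\subset\R^4.
\]
If \(\mu(H,\varepsilon)\) is the covering radius of this lattice,
Lemma~\ref{lem:schottky} gives
\[
|\partial_vW(H+i\varepsilon I,v_0)|\le C\mu(H,\varepsilon),
\]
with \(C\) independent of \(H\) and \(\varepsilon\). We have
\(\mu(H,\varepsilon)\le1\). Moreover, \(\mu(H,\varepsilon)\to0\) as
\(\varepsilon\to0\) if \(\Z^2+H\Z^2\) is dense in \(\R^2\). Indeed, one
first approximates the last two coordinates by \(\varepsilon k\), and then
corrects \(k\) by an element of a finite set whose image under \(H\) is
sufficiently dense modulo \(\Z^2\).

Suppose that \(H_{21}\) is irrational. By Kronecker's theorem,
\(\Z^2+(H+tI)\Z^2\) is dense for all but countably many real \(t\). The
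bounded holomorphic function \(\zeta\mapsto\partial_vW(H+\zeta I,v_0)\) on a
small upper half-disc thus has boundary value zero almost everywhere on
the diameter. It vanishes identically. By continuity,
\(\partial_vW(\cdot,v_0)\) vanishes on an open subset of
\(M_2(\R)+i\varepsilon I\), and hence on the whole wedge.
\end{proof}

\subsection{A proper submersion with Oka fibres}
The final induction follows Rosay--Rudin's construction of unavoidable
discrete sets \cite{RR}, with nearly degenerate periods in place of
omitted points. Write \(\BB^n(R)\) for the open ball of radius \(R\) in
\(\C^n\), and put \(\rho_j=2-1/j\). A holomorphic map \((\varphi,W)\) from a
ball \(\BB^6(R)\) to \(\C^4\times\C^2\) is \emph{normalized} if
\[
\varphi(0)=0,\qquad W(0)=(1/2,0),\qquad d(\varphi,W)_0=2\operatorname{Id}.
\]
For an entire map \(\tau:\C^4\to\mathcal P\) and \(j\ge1\), consider the
following property.
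\begin{itemize}[leftmargin=3em]
\item[\((\mathrm P_j)\)] If \((\varphi,W)\) is normalized on
\(\BB^6(\rho_{j+1})\), the map \((\tau\circ\varphi,W)\) is admissible, and
\(|\varphi|\le j+1\), then \(|\varphi|\le j\) on \(\BB^6(\rho_j)\).
\end{itemize}

\begin{proposition}\label{prop:trap}
Let \(\tau_0:\C^4\to\mathcal P\) be entire with \(d\tau_0(0)\) invertible.
Then \(\tau_0\) can be approximated uniformly on
\(\overline{\BB^4(j-1/2)}\) by entire maps \(\tau_1:\C^4\to\mathcal P\)
such that every entire map \(\C^4\to\mathcal P\) sufficiently close to
\(\tau_1\) on \(\overline{\BB^4(j)}\) satisfies \((\mathrm P_j)\).
\end{proposition}

\begin{proof}
Put \(R=j-1/4\) and \(\BB=\BB^4(R)\). For a unit vector \(a\), define the
cap
\[
C(a,d)=\{s\in\overline\BB:\re\langle s,a\rangle\ge R-d\}.
\]
Let \(\mathcal F\) be the compact family of holomorphic maps
\(\varphi:\BB^6(\rho_{j+1})\to\C^4\) with the normalized first jet such
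that \(|\varphi|\le j+1\) and the maximum of \(|\varphi|\) on
\(\overline{\BB^6(\rho_j)}\) is at least \(j\).

\step{Finitely many caps}
Let \(\varphi\in\mathcal F\). The points where \(\varphi\) is a submersion
form a connected dense set containing zero. Follow a path in this set from
zero until \(|\varphi|\) first equals \(R\), at a point \(z\) with
\(\varphi(z)=Ra\). Near \(z\), the map \(\varphi\) is a product projection.
Thus it has a holomorphic right inverse \(\lambda\) near \(Ra\), and for
small \(d'>0\) the point \(\lambda((R-d')a)\) is joined to zero in
\(\{|\varphi|<R\}\). These data persist for nearby members of
\(\mathcal F\), and the path can be continued radially through
\(\lambda\).

By compactness, there are finitely many unit vectors \(a_i\) and
\(0<d<1/4\) such that the caps \(C_i=C(a_i,d)\) are disjoint and the
following holds, with \(p_i=(R-d)a_i\).
\begin{itemize}[leftmargin=3em]
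\item[(a)] Each \(\varphi\in\mathcal F\) has a holomorphic right inverse
\(\lambda\) near some \(C_i\) such that \(\lambda(p_i)\) is joined to zero
by a path in \(\{|\varphi|\le R-d\}\).
\end{itemize}

\step{Degenerate periods in the caps}
Each cap is separated by a linear function from the other caps and from
\(\overline{\BB^4(j-1/2)}\). Their union with this ball is polynomially
convex by Kallin's lemma. Lemma~\ref{lem:period} and the Oka principle with
approximation \cite[Theorem 5.4.4]{F17} give an entire map
\(\tau':\C^4\to\mathcal P\) close to \(\tau_0\) on the ball and to the
constant matrix \(\sqrt{-1}\,I\) on the caps. In particular,
\(\tau'(C_i)\subset\mathcal K\).

We modify \(\tau'\) as a map to \(M_2(\C)\), one cap at a time, to arrange
the following condition.
\begin{itemize}[leftmargin=3em]
\item[(b)] The map \(\tau\) has a zero \(s_i\in\operatorname{int}C_i\) with
\(d\tau(s_i)\) invertible, and \(t^{-1}\tau(s_i+t(p_i-s_i))\), extended
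continuously to \(t=0\), lies in \(\mathcal K\) for \(0\le t\le1\).
\end{itemize}
This condition is stable under small uniform perturbations on \(C_i\).
Suppose that the current map \(\tau\) sends \(C_i\) into \(\mathcal K\).
Put \(s_i=(R-d/2)a_i\), choose a linear isomorphism
\(L:\C^4\to M_2(\C)\) with \(L(a_i)=-\tau(s_i)\), and replace \(\tau\) by
\[
(1-e(s))\,\tau(s)+e(s)\,L(s-s_i),\qquad
e(s)=\exp\bigl(N\langle s-s_i,a_i\rangle\bigr).
\]
The new map vanishes at \(s_i\), with invertible differential
\(L\circ(\operatorname{Id}+N\langle\cdot,a_i\rangle a_i)\). At
\(s=s_i-ta_i\) its value is
\((1-e^{-Nt})\tau(s)+te^{-Nt}\tau(s_i)\). Thus (b) holds. As
\(N\to\infty\), the change tends uniformly to zero on
\(\overline\BB\cap\{\re\langle s,a_i\rangle\le R-3d/4\}\). Taking \(N\)
large at each stage, we obtain an entire map
\(\tau_*:\C^4\to M_2(\C)\) that satisfies (b) for every \(i\) and is
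arbitrarily close to \(\tau'\) on
\(\overline\BB\setminus\bigcup_iC(a_i,3d/4)\). We may assume that
\(d\tau_*(0)\) is invertible. Put
\[
D=\Bigl(\BB\setminus\bigcup_iC_i\Bigr)\cup
\bigcup_i\{s\in\BB\cap C_i:\tau_*(s)\in\mathcal K\}.
\]
This set contains the closed ball of radius \(R-d\), and the line segment
between \(\tau'(s)\) and \(\tau_*(s)\) lies in \(\mathcal P\) for every
\(s\in D\).

Let \(g(\tau)\) be the negative of the least eigenvalue of
\(\im\tau+(\im\tau)^t\). It is convex, and \(\mathcal K=\{g<0\}\). Choose
\(\kappa>0\) with \(g\circ\tau_*<-\kappa\) on the collars
\(C_i\setminus C(a_i,3d/4)\). The function \(u\) equal to
\(\max\{-\kappa,g\circ\tau_*\}\) on the caps and to \(-\kappa\) elsewhere is
continuous and plurisubharmonic on \(\BB\), and \(D=\{u<0\}\). Hence \(D\)
is open and is exhausted by polynomially convex compact sets. Near any one
of them, \(\tau_*\) agrees with a continuous map
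\(\chi\tau_*+(1-\chi)\tau':\C^4\to\mathcal P\), where \(\chi\) is a cutoff
supported in \(D\). By the Oka principle, \(\tau_*\) is a locally uniform
limit on \(D\) of entire maps \(\C^4\to\mathcal P\).

\step{Passage to the limit}
We claim that every sufficiently late term of such a sequence can serve
as \(\tau_1\). Otherwise there are entire maps
\(\tau^{(k)}:\C^4\to\mathcal P\), converging to \(\tau_*\) locally
uniformly on \(D\), and normalized maps \((\varphi_k,W_k)\) violating
\((\mathrm P_j)\) for \(\tau^{(k)}\). We may assume that
\(\varphi_k\to\varphi\in\mathcal F\). Let \(\Omega\) be the component of
\(\varphi^{-1}(D)\) containing zero, and put \(\sigma=\tau_*\circ\varphi\).
The set \(\Omega^\circ\subset\Omega\) on which \(\sigma\) is a submersion is
connected and contains zero.

Near a point of \(\Omega^\circ\), complete \(\sigma\) to coordinates
\((\sigma,v)\). For large \(k\), the maps
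\((\tau^{(k)}\circ\varphi_k,v)\) are coordinates of uniform size there.
Lemma~\ref{lem:schottky}, with \(\mu=1\), shows that the Betti maps of
\(W_k\) are locally uniformly Lipschitz on \(\Omega^\circ\). They have a
common value at zero. Hence a subsequence of \(W_k\) converges on
\(\Omega^\circ\) to a map \(W\). The pair \((\sigma,W)\) is admissible, and
the Jacobian of \((\varphi,W)\) is nonzero at zero.

Take \(i\) and \(\lambda\) from (a). By (b), the set \(\Omega\) contains
\(\lambda([p_i,s_i))\), and \(\sigma\) vanishes and is a submersion at
\(\lambda(s_i)\). In coordinates \((\sigma,v)\) centred at that point, a
small wedge \(\{\sigma\in\mathcal K\}\) is connected, lies in
\(\varphi^{-1}(D)\), and meets \(\lambda([p_i,s_i))\). It is therefore
contained in \(\Omega^\circ\). Lemma~\ref{lem:rigidity} shows that \(W\) is
independent of \(v\) on the wedge. So is \(\varphi\), since
\(d\tau_*(s_i)\) is invertible. The Jacobian of \((\varphi,W)\) thus
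vanishes on a nonempty open subset of the connected set \(\Omega^\circ\),
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Lemma~\ref{lem:period} gives an entire map \(\C^4\to\mathcal P\) with
invertible differential at zero. Apply Proposition~\ref{prop:trap}
successively for \(j=1,2,\ldots\). The approximation at stage \(j+1\) is
made on a ball containing \(\overline{\BB^4(j)}\). With sufficiently small
errors, the differential at zero stays invertible, and the maps converge
to an entire map \(\tau:\C^4\to\mathcal P\) satisfying every
\((\mathrm P_j)\). Put
\[
\mathcal A=(\C^4\times\C^2)\big/\bigl((s,w)\sim(s,w+m+\tau(s)k)\bigr),
\qquad m,k\in\Z^2,
\]
and let \(X\) be the blowup of \(\mathcal A\) along its zero section. The
projection \(f:X\to\C^4\) is a proper submersion. The exceptional divisor
is \(\C^4\times\PP^1\), so \(f\) has a section. Each fibre is a torus blown
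up at a point, and is Oka by \cite[Corollary 2.25]{For} and
\cite[Theorem 1.9]{DW}.

Suppose that \(X\) is Oka. Take an entire map \(\C^6\to X\) dominating at
the point represented by \((0,(1/2,0))\). Compose it with the blowdown and
lift it to \(\C^4\times\C^2\). After a linear change of the source, we
obtain a normalized entire map \((\varphi,W)\). Near any of its zeros,
\(W-m-\tau(\varphi)k\) factors through the blowdown
\(\operatorname{Bl}_0\C^2\to\C^2\), which has rank one along the exceptional
curve. Thus \((\tau\circ\varphi,W)\) is admissible.

Choose \(j\) with \(|\varphi|\le j+1\) on \(\BB^6(2)\). Applying
\((\mathrm P_j),\ldots,(\mathrm P_1)\) gives \(|\varphi|\le1\) on
\(\BB^6(1)\). The Schwarz lemma now contradicts \(\|d\varphi_0\|=2\).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ambro}
Florin Ambro. \emph{The moduli b-divisor of an lc-trivial fibration}.
Compositio Mathematica 141 (2005), 385--403.

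\bibitem{DW}
Sicheng An, Yun-Heng Du, Bin Guo, Peng-Chao Wang, and Song-Yan Xie.
\emph{A Local Approximation Characterization of Oka Manifolds}. Version of
14 October 2026. arXiv:2610.10475.

\bibitem{U}
Sicheng An, Yun-Heng Du, Bin Guo, Peng-Chao Wang, and Song-Yan Xie.
\emph{Oka manifolds are ubiquitous}. Preprint, 2026. arXiv:2610.10493.

\bibitem{BHPV}
Wolf Barth, Klaus Hulek, Chris Peters, and Antonius Van de Ven.
\emph{Compact Complex Surfaces}. Second edition. Springer, 2004.

\bibitem{BL}
Gregery Buzzard and Steven Lu. \emph{Algebraic surfaces holomorphically
dominable by \(\C^2\)}. Inventiones Mathematicae 139 (2000), 617--659.

\bibitem{Campana}
Fr\'ed\'eric Campana. \emph{Orbifolds, special varieties and
classification theory}. Annales de l'Institut Fourier 54 (2004), 499--630.

\bibitem{CG}
Xi Chen and Frank Gounelas. \emph{Curves of maximal moduli on K3
surfaces}. Forum of Mathematics, Sigma 10 (2022). arXiv:2007.01735.

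\bibitem{DGKX}
Yun-Heng Du, Bin Guo, Yuta Kusakabe, and Song-Yan Xie. \emph{Oka Geometry
of Complex Six-Spheres}. Preprint, 2026. arXiv:2610.00250.

\bibitem{DGX}
Yun-Heng Du, Bin Guo, and Song-Yan Xie. \emph{Analytic and Algebraic Oka-1
Approximation for Smooth Projective Morphisms with Rationally Connected
Fibers}. Preprint, 2026. arXiv:2609.11883.

\bibitem{For}
Franc Forstneri\v c. \emph{Oka manifolds: From Oka to Stein and back}.
Annales de la Facult\'e des Sciences de Toulouse 22 (2013), 747--809.

\bibitem{F17}
Franc Forstneri\v c. \emph{Stein Manifolds and Holomorphic Mappings}.
Second edition. Springer, 2017.

\bibitem{FP}
Franc Forstneri\v c and Jasna Prezelj. \emph{Extending holomorphic sections
from complex subvarieties}. Mathematische Zeitschrift 236 (2001), 43--68.

\bibitem{Hayman}
Walter K. Hayman. \emph{Meromorphic Functions}. Clarendon Press, 1964.

\bibitem{KL}
Ljudmila Kamenova and Steven Lu. \emph{On anti-hyperbolicity for
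hyperk\"ahler varieties}. Preprint, 2025. arXiv:2511.04714.

\bibitem{KV}
Ljudmila Kamenova and Misha Verbitsky. \emph{Lagrangian fibrations on
hyperk\"ahler manifolds have no multiple fibers in codimension one}.
Preprint, 2026. arXiv:2609.14804.

\bibitem{KM}
Se\'an Keel and James McKernan. \emph{Rational curves on quasi-projective
surfaces}. Memoirs of the American Mathematical Society 140 (1999),
no.~669.

\bibitem{KOS}
Yoon-Joo Kim, Keiji Oguiso, and Evgeny Shinder. \emph{Obstructions for
codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}.
Preprint, 2026. arXiv:2608.10102.

\bibitem{Kollar}
J\'anos Koll\'ar. \emph{Rational Curves on Algebraic Varieties}. Springer,
1996.

\bibitem{Lar}
Finnur L\'arusson. \emph{Deformations of Oka manifolds}. Mathematische
Zeitschrift 272 (2012), 1051--1058.

\bibitem{OAI}
OpenAI. \emph{Every complex K3 surface is Oka}. Preprint, 2026.
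github.com/openai/math.

\bibitem{RR}
Jean-Pierre Rosay and Walter Rudin. \emph{Holomorphic maps from \(\C^n\) to
\(\C^n\)}. Transactions of the American Mathematical Society 310 (1988),
47--86.

\bibitem{Win}
J\"org Winkelmann. \emph{On Brody and entire curves}. Bulletin de la
Soci\'et\'e Math\'ematique de France 135 (2007), 25--46.

\bibitem{WZ}
Jingcao Wu and Chunhuizi Zhou. \emph{The Oka Locus, the
Kobayashi--Eisenman Pseudovolume and Holomorphic Dominability}. Preprint,
2026. arXiv:2612.19985.

\end{thebibliography}
\end{document}
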